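# Timed Parity Games: Monotone Parameters and Excess Perturbations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study timed games with parity objectives whose timing constraints depend on an unknown imprecision $\varepsilon$. We assume only that the dependence is *monotone*: increasing $\varepsilon$ removes moves of the controller and adds moves of the plant. First, we show that it is EXPTIME-complete to decide whether the controller wins for some $\varepsilon>0$. For any number of monotone parameters ranging over bounded intervals, open or closed, one can therefore decide whether the controller wins for some values and whether she wins for all values. In particular, the largest tolerable imprecision can be compared exactly with any rational number.

Second, we treat perturbations that drive a timed automaton outside its own guards. Robust synthesis under the excess-perturbation semantics of Bouyer, Markey and Sankur had been solved for reachability. We solve it for all parity objectives, also against a plant whose guards are enlarged in the sense of Puri. When every timing constraint is imprecise, the same algorithm decides whether there is a finite-state digital controller that withstands jitter and clock drift.

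## 1 Introduction

Games on timed automata [1] are the standard model for the synthesis of real-time controllers. Player 1 is the controller, player 2 is the plant, and both measure time exactly. Physical devices do not, and their precision is rarely known at design time. Chatterjee, Henzinger and Prabhu [9] solved timed parity games for a given bound on the controller's jitter, and asked whether the existence of a positive bound is decidable. The same question arises for every other kind of imprecision: *does player 1 win once the imprecision is small enough?*

There are two kinds of perturbation. A *conservative* perturbation, such as the jitter of [9], restricts the controller, but every perturbed run is still a run of the automaton. Other perturbations create new runs. A plant may take an edge slightly outside its guard [20], or an action scheduled for $x=1$ may occur at $x=1+\varepsilon$ [7]. Such errors accumulate, and over time they carry the game into clock regions that no exact run visits. Meanwhile the controller observes the errors and may react to them.

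**Example 1.** Time is divided into frames of length 1. In frame $i$ the plant emits a pulse at offset $\varphi_i\in[0,1]$, where $\varphi_0=1/2$. The pulse has nominal period 1, but the plant guarantees only $|\varphi_{i+1}-\varphi_i|\le\varepsilon$. At the start of each later frame, the controller books either the part before the pulse or the part after it. The booked part must turn out to be longer than $\varepsilon$.

For $\varepsilon<1/4$ she wins by booking the part that was longer in the previous frame. Clock regions do not record which part that was. Suppose now that she may change her booking only finitely often. She still wins for $\varepsilon=0$. She loses for every $\varepsilon>0$, because the plant keeps shortening the booked part.

If the pulse could jump arbitrarily, she would lose both games. Small displacements can therefore be neither ignored nor replaced by arbitrary ones. ∎

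**Contributions.** We decide the question for both kinds of perturbation with one algorithm. We work with *difference games*, whose moves are given by difference constraints on timestamps. Any constraint of player 1 may be tightened by a multiple of $\varepsilon$, any constraint of player 2 may be relaxed, and any constraint may stay exact. We show that the states won for some $\varepsilon>0$ form a union of regions that can be computed in exponential time (Theorem 1). This holds although the largest winning $\varepsilon$ can be doubly exponentially small. Since the players can exchange roles, we also decide universal questions about parameters (Theorem 2).

The proof uses a finite game in which player 1 holds *claims* that certain distances are large. When player 2 cuts a claimed interval, he chooses the half that inherits the claim, and the claim suffers a loss. Player 1 must avoid infinitely many losses along any line of inheritance. The main step, Lemma 4, shows that all these choices of player 2 can be realized simultaneously by real moves, without knowledge of the future.

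We then obtain exponential-time robust synthesis for parity objectives under the excess-perturbation semantics, against plants with enlarged guards, and for any mixture of these with exact edges, conservative jitter and response times (Theorem 3). For fully perturbed games, this also decides the existence of a finite-state digital controller (Theorem 4). We do not treat unbounded parameter ranges or alternating quantification over parameters.

**Related work.** Robust *verification* under an unknown enlargement is decidable for safety [11, 20] and for linear-time properties [6]. There the controller has no choices to make. Under conservative jitter, Büchi synthesis was solved for timed automata in [21], with adversarially resolved nondeterminism in [18], and with exact punctual edges in [3]. For the excess semantics, reachability is EXPTIME-complete, for automata and for turn-based games [7]. To our knowledge, neither safety nor Büchi synthesis was known to be decidable for that semantics.

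Our sign condition is the game version of the lower-bound/upper-bound restriction on parameters [14], which was studied for reachability games in [15]. Without a sign condition, even reachability is undecidable [2, 17].

Two ingredients of our proof are borrowed. Conditions on threads through a sequence of finite graphs appear in size-change termination [16] and in synthesis over ordered data [13]. The use of finite memory to pass from "finitely many" to "boundedly many" appears in [4, 5]. The idea that margins absorb rounding and drift, used in Section 4.2, is from [11, 12].

## 2 Timed Games

**Parity games.** A parity game is a directed graph, possibly infinite, whose vertices are divided between the two players and are labeled with finitely many priorities. The owner of the current vertex chooses a successor, and loses if there is none. Player 1 wins an infinite play if the largest priority seen infinitely often is even. We use two standard results.

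- **(F1)** From every vertex, one of the players has a positional winning strategy. In a game with $N$ vertices and $d$ priorities, the winners and such strategies can be computed in time $N^{O(d)}$ [22].
- **(F2)** A nondeterministic Büchi automaton with $m$ states can be converted into a deterministic parity automaton with $2^{O(m\log m)}$ states and $O(m)$ priorities [19].

**Difference games.** A *difference game* $\mathcal D$ has the following components.

- A finite set of locations, each with an owner and a priority.
- A finite nonempty set $X$ of real variables, with a primed copy $X'$, and a bound $M\in\mathbb N$.
- A finite set of edges $\langle l,\theta,l'\rangle$. The formula $\theta$ is built with $\wedge$ and $\vee$ from atoms
$$u-w\succ c+k\varepsilon,\qquad u,w\in X\cup X',\quad {\succ}\in\{>,\ge\},\quad c,k\in\mathbb Z.$$

Numbers are written in binary. Each value of $\varepsilon$ gives a parity game $\mathcal D(\varepsilon)$. Its states are pairs $\langle l,\nu\rangle$, where the values of $\nu:X\to\mathbb R$ lie within $M$ of each other. The owner of $l$ chooses an edge $\langle l,\theta,l'\rangle$ and a valuation $\nu'$. The pair $(\nu,\nu')$ must satisfy $\theta$, and all values of $\nu$ and $\nu'$ must lie within $M$ of each other. The next state is $\langle l',\nu'\rangle$.

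The variables should be read as timestamps. Adding the same number to all of them does not change the game. Two states are in the same *region* if they have the same location and satisfy the same constraints $x-y\succ c$ with $x,y\in X$ and $c\in\mathbb Z$.

**Robust winning.** The game $\mathcal D$ is *monotone* if $k\ge0$ in all atoms on edges that leave player-1 locations, and $k\le0$ in all other atoms. If player 1 wins a monotone game for some $\varepsilon$, then she wins for all smaller values. A state $s$ is *robustly winning* if she wins $\mathcal D(\varepsilon)$ from $s$ for some $\varepsilon>0$. The *tolerance* of $s$ is the supremum of these $\varepsilon$, and is 0 if there are none.

**Perturbed timed automaton games.** Such a game $\mathcal A$ has finitely many clocks and locations, an initial location, and a priority for each location. Some locations are marked as allowing player 1 to pass. Each edge belongs to one player and has a guard and a set of clocks to reset. Guards are built with $\wedge$ and $\vee$ from

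- atoms $x\succ c+k\varepsilon$ and $c-k\varepsilon\succ x$ on player-1 edges,
- atoms $x\succ c-k\varepsilon$ and $c+k\varepsilon\succ x$ on player-2 edges,
- unperturbed diagonal atoms $x-y\succ c$ on all edges.

Here $c\in\mathbb Z$, and each nondiagonal atom has its own *margin* $k\in\mathbb N$. Each player-1 edge $e$ also has integers $\rho_e\ge j_e\ge0$, its *response time* and *jitter*.

The game $\mathcal A(\varepsilon)$ starts with all clocks at 0. A round from location $l$ and clock valuation $\kappa$ proceeds as follows.

1. Player 1 passes, if that is allowed, or proposes one of her edges $e$ from $l$ with a nominal delay $\Delta\ge\rho_e\varepsilon$. The valuation $\kappa+\Delta$ must satisfy the guard of $e$.
2. Player 2 may let $e$ fire after any delay in $[\Delta-j_e\varepsilon,\Delta+j_e\varepsilon]$. The guard is not checked again. Alternatively, he may fire one of his own edges after a delay in $[0,\Delta+j_e\varepsilon]$ at which its guard holds. If player 1 has passed, only the second option exists, with no upper bound on the delay.

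A player who cannot move loses. In [9] the two proposals are simultaneous. This makes no difference, since player 1 must win against every proposal of player 2. Pure time moves of the plant can be written as self-loops. The usual models are the following special cases.

| Model | Margins | $j_e$ and $\rho_e$ |
|---|---|---|
| Exact | 0 | 0 |
| Conservative jitter [9, 21], conjunctive guards | 1 for player 1, 0 for player 2 | 1 |
| Excess perturbation [7] | 0 | 1 |
| Enlarged plant [11, 20] | 1 for player 2 | arbitrary |

**Objectives.** For $\mathcal A$ we consider the plain parity objective and its *receptive* version [9, 10]. The receptive version requires that either time diverges and the parity condition holds, or time converges and player-1 edges fire only finitely often.

## 3 Robust Winning of Monotone Games

In this section we reduce robust winning to a finite parity game. The first step isolates the role of $\varepsilon$, and the second eliminates it.

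### 3.1 Reduction to Pebble Games

A *pebble game* $\mathcal P$ has a finite set $P$ of pebbles, including two fixed pebbles $\mathbf 0$ and $\mathbf 1$. A *placement* is a map $v:P\to[0,1]$ with $v(\mathbf 0)=0$ and $v(\mathbf 1)=1$. Its *order type* is the total preorder given by $p\preceq q$ iff $v(p)\le v(q)$. We write $p\prec q$ for the strict order, and call two pebbles *tied* if neither is strictly below the other.

The game has a finite set $Q$ of control states with priorities. A *configuration* is a control state together with a placement. For $0<\eta\le1$, the game $\mathcal P(\eta)$ is defined by giving each control state one of four instructions.

- *Choice.* A specified player selects the next control state from a nonempty set.
- *Move.* A specified player puts a specified nonfixed pebble anywhere in $[0,1]$, and control passes to a specified state.
- *Order test.* Control passes to one of two states, according to whether $v(p)<v(q)$.
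- *Distance test $(p,q)$.* The play ends, and player 1 wins iff $v(q)-v(p)\ge\eta$.

Infinite plays are decided by the parity condition. The tests $(\mathbf 0,\mathbf 1)$ and $(\mathbf 1,\mathbf 0)$ give player 1 an immediate win and an immediate loss.

**Lemma 1.** *Let $\mathcal D$ be monotone, with $|k|\le k^*$ in all atoms. One can construct in exponential time a pebble game $\mathcal P$ with $2|X|+2$ pebbles and the priorities of $\mathcal D$. Each state $s$ of $\mathcal D$ has an associated configuration $\hat s$ with the following properties.*

1. *If player 1 wins $\mathcal D(\varepsilon)$ from $s$, where $\varepsilon>0$, then she wins $\mathcal P(\min(1,\varepsilon/2))$ from $\hat s$.*
2. *If she wins $\mathcal P(\eta)$ from $\hat s$, then she wins $\mathcal D(\eta/(k^*+1))$ from $s$.*
3. *The control state and order type of $\hat s$ depend only on the region of $s$. If $s$ has integer values, then all pebbles of $\hat s$ are at 0 or 1.*

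*Proof.* Add to every edge formula the atoms expressing the bound $M$. Use one pebble for each $u\in X\cup X'$, and represent the value of $u$ as $i_u+v(u)$, where the integer $i_u$ is stored in the control state. Fix $x_0\in X$. To obtain $\hat s$, translate $s$ so that $x_0=0$, take integer and fractional parts, and put the primed pebbles at 0. This gives property 3.

One move of $\mathcal D$ is simulated as follows, using control states that carry the priority of the current location. The owner selects an edge and integers $i_{x'}\in[-M,M]$, and places the primed pebbles. The owner loses if there is no edge. The opponent then accepts or challenges.

- On acceptance, primed and unprimed pebbles exchange roles, and the new $i_{x_0}$ is subtracted from all the new integers.
- On a challenge, the edge formula is evaluated. The owner resolves disjunctions, the opponent resolves conjunctions, and the owner wins iff the final atom is true.

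Every legal move can be represented, and the stored integers stay in $[-2M,2M]$. Hence there are exponentially many control states. If atoms are evaluated exactly, this game has the same winner as $\mathcal D(\varepsilon)$: that winner makes only legal moves and challenges exactly the illegal ones.

It remains to implement the atoms. An atom with $k=0$ is decided by the stored integers and order tests. Consider an atom with $k\ne0$. By monotonicity, whoever the owner is, player 1 wins iff
$$\delta\succ|k|\varepsilon,\qquad\text{where }\delta=i+v(q)-v(p),$$
for some ${\succ}\in\{>,\ge\}$, pebbles $p,q$, and an integer $i$ known to the control. We replace this condition by the following test.

- If $i<0$, player 1 loses. If $i\ge2$, she wins.
- If $i=0$, apply the distance test $(p,q)$.
- If $i=1$, she chooses between the distance tests $(p,\mathbf 1)$ and $(\mathbf 0,q)$.

If she wins this test, then $\delta\ge\eta$. If $\delta\ge2\eta$, then she can win it. The first implication gives property 2, and the second gives property 1. ∎

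### 3.2 Reduction to Finite Games

We now define the *claim game* $\mathcal P^f$, which does not depend on $\eta$. A position consists of a control state, an order type, and a set $C\subseteq P\times P$ of *claims*. The claim $(p,q)$ is meant to say that $v(q)-v(p)$ is large. The position *associated* with a configuration has the same control state and order type, and claims all pairs with $p\prec q$.

Each step produces *links* from old pairs to new pairs. A link is either *free* or *lossy*.

Choices and order tests are executed as in $\mathcal P$. They keep every claim, through a free link from the claim to itself. At a distance test $(p,q)$, player 1 wins iff $(p,q)\in C$.

Consider a move of pebble $r$, and let $Y=P\setminus\{r\}$. The mover selects a new order type $\preceq$ that agrees with the old one on $Y$. Every pair in $Y\times Y$ has a free link to itself. The remaining links depend on the mover. In their description, $a,b,p,q$ range over $Y$.

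**Moves of player 1.** She makes one of two declarations.

- *Copy $a$.* This is allowed if every pebble of $Y$ lying weakly between $a$ and $r$ is tied with $a$. It creates the free links $(p,a)\to(p,r)$ for $p\prec a$, and $(a,q)\to(r,q)$ for $a\prec q$.
- *Split $a,b$.* This is allowed if $a\prec r\prec b$ and no pebble of $Y$ lies strictly between $a$ and $b$. It creates the lossy links $(p,b)\to(p,r)$ for $p\preceq a$, and $(a,q)\to(r,q)$ for $b\preceq q$.

**Moves of player 2.** There are free links $(p,q)\to(p,r)$ whenever $q\preceq r$, and $(p,q)\to(r,q)$ whenever $r\preceq p$. In addition, for every pair with $p\prec r\prec q$, he selects one of the two lossy links
$$(p,q)\to(p,r),\qquad (p,q)\to(r,q).$$
His selections for different pairs are independent.

**Updating the claims.** After either kind of move, player 1 *keeps* some of the links whose sources are in $C$. The targets of the kept links form the new set of claims.

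A *thread* is a sequence of kept links, one for each step from the start of the play, in which each link begins where the previous one ends. Every claim is initial or is the end of a thread. Player 1 wins an infinite play iff the parity condition holds and no thread contains infinitely many lossy links.

**Example 2.** In Example 1, let $p$ be the old offset of the pulse and $r$ the new one. Player 1 always keeps the claim $(\mathbf 0,\mathbf 1)$. Suppose that she also claims $(\mathbf 0,p)$, and that player 2 chooses $\mathbf 0\prec r\prec p$. If he passes this claim to $(r,p)$, she wins by objecting that the pulse moved too far. So she obtains $(\mathbf 0,r)$, with a loss.

If she may switch sides, she can restart in every frame from the side to which he passes $(\mathbf 0,\mathbf 1)$. If she stays on the left side, he always passes $(\mathbf 0,\mathbf 1)$ to the right, and her thread suffers infinitely many losses. ∎

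**Lemma 2.** *Let $\mathcal P$ have $n$ pebbles and $d$ priorities, and let $m=n^2+d$. There is a bound $N=|Q|\cdot2^{O(m\log m)}$ such that $\mathcal P^f$ can be solved in time $N^{O(m)}$. Wherever player 1 wins, she has a winning strategy under which every thread has at most $B=Nn^2$ lossy links.*

*Proof.* A step has $O(n^2)$ possible links. So there are $|Q|\cdot2^{O(n^2)}$ positions, even if we count those inside a step and record the links just kept.

A Büchi automaton with $O(m)$ states recognizes the infinite plays lost by player 1. It either guesses an odd priority and checks that this is the largest recurring one, or follows a thread and checks that lossy links recur. Determinize it by (F2) and take the product with $\mathcal P^f$. The result is a parity game with at most $N$ vertices and $O(m)$ priorities, which we solve by (F1).

Fix a positional winning strategy in the product, and suppose some thread has more than $Nn^2$ lossy links. Consider the product vertex and the current pair of the thread just after each of these links. Two of these combinations coincide. Repeating the segment between them forever gives a play that follows the strategy and has a thread with infinitely many lossy links. This is a contradiction. ∎

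The next two lemmas show that the claim game captures robust winning exactly.

**Lemma 3.** *Consider a configuration in which the least positive distance between pebbles is $\gamma$. If player 1 wins $\mathcal P^f$ from the associated position, then she wins $\mathcal P(\gamma2^{-B-1})$ from this configuration.*

*Proof.* She simulates a play of $\mathcal P^f$ that follows the strategy of Lemma 2 and has the same control states and order types as the real play. She maintains the following invariant. Each claim $(p,q)$ is the end of a possibly empty thread, with some number $\ell$ of lossy links, such that
$$v(q)-v(p)>\gamma2^{-\ell-1}.\tag{1}$$
This holds initially. Only moves need to be checked.

If the strategy declares a copy of $a$ with $r$ tied to $a$, she puts $r$ at $v(a)$. For any other copy of $a$, all points sufficiently close to $v(a)$ on the appropriate side realize the selected order type. The inequalities (1) are strict and finite in number. A sufficiently close point therefore preserves them along all kept links.

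If the strategy splits $a,b$, she puts $r$ at their midpoint. For $p\preceq a$ we then have $v(r)-v(p)\ge\frac12(v(b)-v(p))$. For $b\preceq q$ we have $v(q)-v(r)\ge\frac12(v(q)-v(a))$. So each lossy link at most halves the distance.

If player 2 moves $r$, she attributes to him the resulting order type. For each pair with $p\prec r\prec q$, she attributes to him the link to a longer one of $(p,r)$ and $(r,q)$. These links at most halve the distance, and the free links do not decrease it.

Thus (1) always holds, with $\ell\le B$. If the play ends in a distance test, the tested pair is claimed, and she wins by (1). If the play is infinite, it satisfies the parity condition. ∎

For the converse, we must turn the abstract losses into real ones. We do not know in advance which thread will survive, and shortening one interval lengthens its neighbor. The next proof shows that one placement nevertheless serves all threads at once.

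**Lemma 4.** *If player 1 wins $\mathcal P(\eta)$ from a configuration for some $\eta>0$, then she wins $\mathcal P^f$ from the associated position.*

*Proof.* Let $\pi$ be her winning strategy, and fix an integer $K\ge3/\eta$. While playing $\mathcal P^f$, she simulates a play of $\mathcal P(\eta)$ that follows $\pi$ and has the same control states and order types. She also gives each pebble $p$ an integer label $g(p)$. The *width* of $(p,q)$ is $g(q)-g(p)$. She maintains three invariants.

- **(I1)** $|Kv(p)-g(p)|<1$ for all $p$.
- **(I2)** If $p\preceq q$, then $g(p)\le g(q)$.
- **(I3)** Every pair of width at least 2 is claimed.

Initially she takes $g(p)=\lfloor Kv(p)\rfloor$. When $r$ moves, only the label of $r$ changes.

Call a link *good* if its target has width at least 2 and its source is at least as wide, and strictly wider when the link is lossy. After a move she keeps exactly the good links. Their sources are claimed, by (I3). To restore (I3), we need the following property.

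> (∗) Every pair of width at least 2 is the target of a good link.

For pairs in $Y\times Y$ the link from the pair to itself is good. It remains to choose $g(r)$ and to treat the pairs that contain $r$.

*Moves of player 1.* Suppose $\pi$ puts $r$ at $t$. If $t=v(a)$ for some $a\in Y$, she sets $g(r)=g(a)$ and declares a copy of $a$. Otherwise, let $a,b\in Y$ be nearest pebbles to the left and right of $t$, and set
$$g(r)=\max(g(a),\lfloor Kt\rfloor).$$
If $g(a)>\lfloor Kt\rfloor$, then $g(a)>Kt>Kv(a)>g(a)-1$. So (I1) holds in both cases of the maximum. Since $Kt<Kv(b)<g(b)+1$, we have $g(a)\le g(r)\le g(b)$, which gives (I2).

If $g(r)$ equals $g(a)$ or $g(b)$, she declares a copy of that pebble. Otherwise she splits $a,b$. After a copy, every pair of width at least 2 that contains $r$ has a free link from a pair of equal width. After a split we have $g(a)<g(r)<g(b)$, so every such pair has a link from a strictly wider pair. This proves (∗).

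*Moves of player 2.* He selects an order type and lossy links, and she must find a matching real move. Let $e$ be a pair consisting of $r$ and a pebble of $Y$, in either order. Define $W(e)$ as the maximum of

- the number 1,
- the width of the source of each free link into $e$,
- the width of the source, minus 1, of each lossy link into $e$.

We seek an integer $j$ satisfying the following bounds, for $p,q\in Y$:
$$\begin{aligned}
g(p)&\le j &&(p\preceq r), &\qquad j&\le g(q) &&(r\preceq q),\\
g(q)-W(r,q)&\le j &&(r\prec q), &\qquad j&\le g(p)+W(p,r) &&(p\prec r).
\end{aligned}\tag{2}$$
All bounds are integers, so it suffices to compare each lower bound with each upper bound. There are four cases.

1. For $p\preceq r\preceq q$, we have $g(p)\le g(q)$ by (I2).
2. For $p'\preceq r$ and $p\prec r$, the free link $(p,p')\to(p,r)$ gives $g(p')\le g(p)+W(p,r)$.
3. For $r\preceq q'$ and $r\prec q$, the free link $(q',q)\to(r,q)$ gives $g(q)-W(r,q)\le g(q')$.
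4. For $p\prec r\prec q$, the selected lossy link makes one of $W(p,r)$ and $W(r,q)$ at least $g(q)-g(p)-1$. The other is at least 1. Hence $g(q)-W(r,q)\le g(p)+W(p,r)$.

So $j$ exists. Set $g(r)=j$. The first line of (2) gives (I2).

If $r$ is tied with some $a\in Y$, then $j=g(a)$, and we put $r$ at $v(a)$. Otherwise let $a\prec r\prec b$ be its nearest neighbors in $Y$. We have
$$Kv(a)<g(a)+1\le j+1\qquad\text{and}\qquad Kv(b)>g(b)-1\ge j-1.$$
The nonempty open intervals $(Kv(a),Kv(b))$ and $(j-1,j+1)$ therefore intersect. Choose $Kv(r)$ in their intersection. This realizes the selected order type and gives (I1).

Finally, let $e$ contain $r$ and have width at least 2. By (I2) and the second line of (2), its width is at most $W(e)$. So $W(e)\ge2$, and the maximum defining $W(e)$ is attained by a link. That link is good, which proves (∗).

*The strategy wins.* Along a thread the width never increases. It decreases at each lossy link, and the target of that link has width at least 2. So each thread has finitely many lossy links. An infinite play satisfies the parity condition, because $\pi$ is winning. If the play ends in a distance test $(p,q)$, then $v(q)-v(p)\ge\eta\ge3/K$. By (I1) the width of $(p,q)$ exceeds 1, and by (I3) the pair is claimed. ∎

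**Theorem 1.** *The robustly winning states of a monotone difference game $\mathcal D$ form a union of regions, which can be computed in exponential time. Deciding whether a given rational state is robustly winning is EXPTIME-complete. A robustly winning state with integer values has tolerance at least $2^{-2^{\mathrm{poly}(|\mathcal D|)}}$.*

*Proof.* By Lemmas 1, 3 and 4, a state $s$ is robustly winning iff player 1 wins $\mathcal P^f$ from the position associated with $\hat s$. This position depends only on the region of $s$. In Lemma 2, $|Q|$ is exponential and $m$ is polynomial in $|\mathcal D|$. So the running time and $B$ are both exponential. For integer states we have $\gamma=1$, and the tolerance is at least $2^{-B-1}/(k^*+1)$. Hardness follows from [7] and Lemma 5 below; see the proof of Theorem 3. ∎

The bound on the tolerance cannot be made singly exponential.

**Example 3.** Start with $a=0$ and $b=1$. In each round, player 1 picks $y$ with $y-a\ge\varepsilon$ and $b-y\ge\varepsilon$. Player 2 replaces $a$ or $b$ by $y$, and a further variable is increased by 1 to count the rounds. Player 1 wins once $2^n$ rounds are complete. This monotone game has size $O(n)$. Player 2 can always keep the shorter half, and player 1 can always take the midpoint. The tolerance is therefore exactly $2^{-2^n}$. ∎

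**Several parameters.** Now allow atoms $u-w\succ c+\sum_i k_i\alpha_i$ with real parameters $\alpha_i$. Call $\alpha_i$ *adverse* if its coefficients are nonnegative on player-1 edges and nonpositive on player-2 edges. Call it *favorable* if the opposite signs hold. A *box* is a product of nonempty bounded intervals with rational endpoints, each of which may be included or excluded.

**Theorem 2.** *Given a difference game in which every parameter is adverse or favorable, a rational state, and a box, the following are decidable in exponential time:*

1. *whether player 1 wins for some parameter values in the box;*
2. *whether she wins for all parameter values in the box.*

*In particular, for a monotone game one can decide in exponential time whether the tolerance is less than, equal to, or greater than a given rational number.*

*Proof.* The best endpoint for player 1 is the lower one for an adverse parameter, and the upper one for a favorable parameter. If that endpoint is included, substitute it for the parameter. Otherwise substitute the point at distance $\varepsilon$ from it toward the inside. After clearing denominators, we have a monotone game.

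For small $\varepsilon$, the substituted point lies in the box. For any fixed point of the box, the substituted point is at least as good for player 1 once $\varepsilon$ is small enough. So Theorem 1 decides question 1.

By (F1), player 1 wins for all values iff player 2 wins for none. Exchanging the players and adding 1 to all priorities turns adverse parameters into favorable ones and conversely. This reduces question 2 to the complement of question 1.

The tolerance exceeds $\varepsilon_0\ge0$ iff player 1 wins for some $\varepsilon\in(\varepsilon_0,\varepsilon_0+1)$. It is at least $\varepsilon_0>0$ iff she wins for all $\varepsilon\in(0,\varepsilon_0)$. ∎

## 4 Robust Winning of Perturbed Timed Automaton Games

We now apply Section 3 to a perturbed timed automaton game $\mathcal A$. Let $c^*$ bound the absolute values of its constants, and let $k^*\ge1$ bound its margins, jitters and response times. The objective may be plain or receptive.

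### 4.1 Winning with Excess Perturbations and Enlarged Guards

The following translation is proved in the appendix.

**Lemma 5.** *Let $E\ge1$ be an integer, and let $H=c^*+3k^*E$. One can construct in polynomial time a monotone difference game $\mathcal D$ and an integer state $s$ such that, for $0<\varepsilon\le E$, player 1 wins $\mathcal A(\varepsilon)$ iff she wins $\mathcal D(\varepsilon)$ from $s$.*

*If she wins and $\mathcal A$ has no diagonal atoms, then she has a winning strategy that uses only the location, a finite memory, and the clock values truncated at $H$, including one auxiliary clock that is reset only at transitions.*

**Theorem 3.** *It is EXPTIME-complete to decide whether player 1 wins $\mathcal A(\varepsilon)$ for some $\varepsilon>0$. If she does, then she wins for some $\varepsilon\ge2^{-2^{\mathrm{poly}(|\mathcal A|)}}$. The supremum of the winning values of $\varepsilon$ can be compared exactly with a given rational number in exponential time.*

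*Proof.* The upper bounds follow from Lemma 5 and Theorems 1 and 2. We take $E=1$, or $E\ge\varepsilon_0+1$ for a comparison with $\varepsilon_0$.

For hardness, consider timed automata under the excess semantics. It is EXPTIME-hard to decide whether the controller can reach a target location for some $\varepsilon>0$ [7]. Making the target absorbing, with an unguarded self-loop, turns reachability into a Büchi objective. ∎

**Corollary 1.** *Under the excess-perturbation semantics with unknown $\varepsilon$, robust synthesis for safety, Büchi and parity objectives is decidable in exponential time, for timed automata and for timed games. For Büchi and parity objectives it is EXPTIME-complete.*

Margins and jitters are chosen separately for each atom and edge. Theorem 3 therefore also covers plants with enlarged guards, and systems such as Example 1 that combine exact and imprecise components.

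### 4.2 Winning with a Digital Controller

Call $\mathcal A$ *fully perturbed* if it has no diagonal atoms and all its margins and jitters are at least 1. For such games, Theorem 3 decides whether a controller can be implemented digitally.

Let $\mathcal A^{\mathrm{dr}}(h)$ be the game $\mathcal A(h)$ with *clock drift* added. During a delay $\Delta$, player 2 advances each clock by an amount of his choice in $[(1-h)\Delta,(1+h)\Delta]$. His guards are evaluated on the drifted values. The guard of a player-1 proposal must hold at the nominal time for every possible drift.

A *digital controller with period $h$* is a finite-state machine driven by ticks at the multiples of $h$. After each transition, it reads the edge taken and the number of ticks since the previous transition, truncated at a fixed bound. It then passes, or proposes an edge for a later tick.

**Theorem 4.** *Let $\mathcal A$ be fully perturbed. Player 1 wins $\mathcal A(\varepsilon)$ for some $\varepsilon>0$ iff, for some $0<h<1$, a digital controller with period $h$ wins $\mathcal A^{\mathrm{dr}}(h)$. The existence of such a controller is thus decidable in exponential time.*

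*Proof.* A controller that wins $\mathcal A^{\mathrm{dr}}(h)$ also wins $\mathcal A(h)$. Conversely, suppose player 1 wins $\mathcal A(\varepsilon)$ with $\varepsilon\le1$. Let $\pi$ and $H$ be given by Lemma 5 with $E=1$. Choose $h\le\varepsilon/(H+3)$ such that $1/h$ is an integer. Write $[t]$ for $t$ rounded down to a multiple of $h$.

The controller maintains a drift-free *virtual* run, in which a transition at real time $t$ takes place at time $[t]$. After each transition, the truncated virtual clock values are multiples of $h$, so finitely many states suffice. If $\pi$ passes, so does the controller. If $\pi$ proposes $e$ for the absolute time $\tau$, the controller proposes $e$ for time $[\tau]$. We check that its proposals are legal, and that the virtual run is a run of $\mathcal A(\varepsilon)$.

*Delays.* If the last transition occurred at time $t$, then $[\tau]-t\ge\rho_e\varepsilon-2h\ge\rho_eh$, since $\rho_e\ge1$. If $e$ fires at time $t'$, then $|[t']-\tau|\le(j_e+2)h\le j_e\varepsilon$. If player 2 fires his own edge at time $t'$ instead, then $[t]\le[t']\le\tau+j_e\varepsilon$.

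*Guards.* Consider a clock when a guard is evaluated, and let $T$ be the real time since its last reset. Its real value is within $hT$ of $T$, and its untruncated virtual value is within $2h$ of $T$.

If $T>H$, both values exceed $H-1$, and hence exceed every threshold in the guards. Otherwise they differ by at most $(H+2)h\le\varepsilon-h$. Since all margins are at least 1, each threshold shifts by at least $\varepsilon-h$ between the two games. So a player-1 guard that holds virtually holds in reality, and a player-2 guard that holds in reality holds virtually.

The virtual run follows $\pi$ and is winning. The real run takes the same edges, and its time diverges iff the virtual time does. So the real run is winning as well. ∎

In contrast, the existence of a sampling rate for safety control is undecidable in the exact sampled model of [8].

## 5 Appendix

**Proof of Lemma 5.**

*Encoding time divergence.* For the receptive objective we proceed as in [10]. Add an unperturbed clock $z$. A round is a *progress round* if $z\ge1$ at its end, and in that case $z$ is reset. Time diverges iff there are infinitely many progress rounds.

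Record in the location the largest priority $\mu$ seen since the previous progress round. Give a progress round the priority $\mu+2$. Give any other round priority 1 if a player-1 edge fired, and priority 0 otherwise. This parity condition expresses the receptive objective.

*Bounding clocks and delays.* Let $H_0=c^*+k^*E\ge1$. For $\varepsilon\le E$, no threshold exceeds $H_0$. Consider two states with the same location and the same truth values for the diagonal atoms. Suppose each clock either has the same value in both or exceeds $H_0$ in both. Then the same moves are available from both states, and the successors are related in the same way. We may therefore truncate clocks at $H$, provided we store the truth values of the diagonal atoms.

In the same sense, all delays greater than $H_0$ are equivalent. For a nominal delay $\Delta\ge H$, the response constraint holds and the whole firing window lies above $H_0$. Such a proposal is therefore equivalent to one with $\Delta=H$. So we may limit nominal delays to $H$, and likewise the delays of player 2 after a pass.

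*The difference game.* Use a variable $t$ for the current time and a variable $\tau$ for the nominal firing time. For each clock $x$ use a variable $\hat x$, so that the truncated value of $x$ is $t-\hat x$. For each diagonal atom use a variable that equals $t$ if the atom is true and $t-1$ otherwise. Guards read diagonal atoms from these variables. Let $M=3H$.

Each location $l$ belongs to player 1. It has auxiliary player-2 locations $(l,e)$ and $(l,\bot)$ of priority 0. The edges are as follows.

- To propose $e$, player 1 moves to $(l,e)$ and changes only $\tau$. The constraint is $\rho_e\varepsilon\le\tau'-t\le H$, together with the guard of $e$ with $\tau'-\hat x$ in place of each clock $x$.
- To pass, where allowed, she moves to $(l,\bot)$ and changes nothing.
- From $(l,e)$, player 2 may fire $e$, subject to $-j_e\varepsilon\le t'-\tau\le j_e\varepsilon$.
- He may fire one of his own edges, subject to its guard with $t'-\hat x$ in place of each clock $x$. From $(l,e)$ he needs $t\le t'\le\tau+j_e\varepsilon$. From $(l,\bot)$ he needs $t\le t'\le t+H$.

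When an edge fires, we require $\tau'=t'$. We require $\hat x'=t'$ for reset clocks, and $\hat x'=\max(\hat x,t'-H)$ for the others. The truth value of a diagonal atom changes only when one of its clocks is reset. It is then determined by comparing the new value of the other clock with a constant. These updates, and the test $z\ge1$, are Boolean combinations of difference constraints without $\varepsilon$, and such constraints are closed under negation.

Every occurrence of $\varepsilon$ tightens a constraint of player 1 or relaxes a constraint of player 2. So the game is monotone. It has polynomial size, and two of its moves reproduce one round of the truncated game. The initial state has integer values.

Finally, apply (F1) to the quotient of $\mathcal D(\varepsilon)$ by translations. Without diagonal atoms, a positional strategy in this quotient depends only on the location, the recorded priorities, and the truncated clock values. ∎
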